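\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage[margin=30truemm]{geometry}

\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}

\title[Arithmetic progressions in Piatetski-Shapiro sequences]{The threshold for arithmetic progressions\\ in Piatetski-Shapiro sequences}
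\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B25, Secondary: 11J83, 11K55, 11P21}
\keywords{Piatetski-Shapiro sequence, arithmetic progression, Hausdorff dimension, rational points near manifolds}

\begin{document}

\begin{abstract}
For non-integral $\alpha>1$, let $\PS(\alpha)$ be the set of the integer parts of $n^\alpha$ $(n=1,2,\ldots)$. This set contains arbitrarily long arithmetic progressions if $\alpha<2$, and Saito and Yoshida asked whether $2$ is the limit. We prove that for almost every $\alpha>2$ it contains only finitely many progressions of length $4$. Hence $2$ is the metric threshold for every length $k\geq 4$; finiteness was previously known only for almost every $\alpha>10$. We also prove that the set of $\alpha>2$ admitting arbitrarily long progressions has Hausdorff dimension $0$. Finally, we show that in the first result the length $4$ cannot be replaced by $3$, nor ``almost every'' by ``every''.
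\end{abstract}

\maketitle

\section{Introduction}

Write $\lfloor x\rfloor$ for the integer part of a real number $x$. Given a non-integral $\alpha>1$, the terms of the \textit{Piatetski-Shapiro sequence} $(\lfloor n^\alpha\rfloor)_{n=1}^\infty$ form a set $\PS(\alpha)$. By a $k$-\textit{AP} we mean an arithmetic progression with $k$ terms and positive difference. Put
\[
\cP_k=\{\alpha\in(1,\infty)\setminus\Z \colon \text{$\PS(\alpha)$ contains infinitely many $k$-APs}\}.
\]

A basic problem about these sets is to find the exponent at which a given linear pattern disappears. For an equation $y=ax+b$ with $a\notin\{0,1\}$ and with infinitely many solutions in positive integers, Glasscock \cite{Glasscock17,Glasscock20} showed that this happens at $\alpha=2$, up to a null set of exponents. For $0\leq b<a$, Saito \cite{Saito22} removed the null set below $2$ and computed the Hausdorff dimension of the exceptions above $2$. Both arguments reduce the problem to rational approximation of the single number $a^{1/\alpha}$.

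Arithmetic progressions have two free parameters, and much less is known about them. There are no four squares in arithmetic progression, as Fermat asserted, and no three $n$-th powers of positive integers for $n\geq 3$, by Darmon and Merel \cite{DarmonMerel}. In contrast, Frantzikinakis and Wierdl \cite[Proposition~5.1]{FW} showed that $\PS(\alpha)$ contains arbitrarily long APs for every $1<\alpha<2$. Saito and Yoshida \cite{SaitoYoshida} proved a Szemer\'edi-type theorem in this range, and asked \cite[Question~13]{SaitoYoshida} whether
\begin{equation}\label{eq-question}
\sup\{\alpha\geq 1\colon \text{$\PS(\alpha)$ contains arbitrarily long APs}\}=2.
\end{equation}
Matsusaka and Saito \cite{MatsusakaSaito} found that $\cP_3$ has positive Hausdorff dimension in every subinterval of $(2,\infty)$. In the other direction, Saito \cite{SaitoFinite} proved that $\alpha\notin\cP_3$ for almost every $\alpha>10$. As far as we know, it has remained possible that almost every $\alpha\in(2,10)$ admits arbitrarily long APs.

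Our first result is an analogue of Fermat's four squares theorem. We write $\Haus$ for Hausdorff dimension.

\begin{theorem}\label{thm-four}
For every $s>2$, we have $\Haus(\cP_4\cap[s,\infty))\leq 2/s$. In particular, for almost every $\alpha>2$, the set $\PS(\alpha)$ contains only finitely many $4$-APs.
\end{theorem}

Together with \cite{FW}, this determines the threshold for all lengths from $4$ on.

\begin{corollary}
Let $k\geq 4$. For almost every $\alpha>1$, the set $\PS(\alpha)$ contains infinitely many $k$-APs if and only if $\alpha<2$.
\end{corollary}

For long progressions the exceptional set is far smaller. The next theorem confirms \eqref{eq-question} outside a set of dimension $0$. We do not prove that this set is empty.

\begin{theorem}\label{thm-long}
For every $s>2$, we have $\Haus(\cP_k\cap[s,\infty))\to 0$ as $k\to\infty$. Consequently,
\[
\Haus\{\alpha>2\colon \text{$\PS(\alpha)$ contains arbitrarily long APs}\}=0.
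\]
Moreover, for every $\alpha>2$ and $X\geq 2$, each AP in $\PS(\alpha)\cap[1,X]$ has length $O_\alpha(\log X)$.
\end{theorem}

Our last theorem shows that neither the length $4$ nor the words ``almost every'' can be improved in Theorem~\ref{thm-four}.

\begin{theorem}\label{thm-exist}
\textup{(i)} The set $\cP_3$ contains every $\alpha\in(2,9/4)$, almost every $\alpha\in(2,5/2)$, and every rational $\alpha\in(2,3)$.

\textup{(ii)} The set $\cP_4$ contains a dense $G_\delta$ subset of $(2,7/3)$.
\end{theorem}

Let us describe the proofs, which are completed in Section~\ref{sec-proofs}. If $\lfloor n_0^\alpha\rfloor,\ldots,\lfloor n_{k-1}^\alpha\rfloor$ is an AP with indices of size $N$, then $(n_0:\cdots:n_{k-1})$ lies within about $N^{-\alpha}$ of a curve in projective space. We let $\alpha$ vary and count rational points near the \emph{surface} swept out by these curves.

For $k=4$ this surface turns out to be convex, and we obtain $O(N^{2+\epsilon})$ points. We use the self-improving duality argument of Robert and Sargos \cite{RobertSargos} and Huang \cite{Huang}, with polar boxes in place of stationary phase; for the latter point of view see also Streck \cite{Streck}. The surface degenerates at both ends. We decompose it dyadically there, as Srivastava and Technau \cite{SrivastavaTechnau} do at flat points, and this requires a bound that is uniform over lattices (Proposition~\ref{prop-cone}).

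For large $k$ we need to go far below $N^2$. We use determinants, in the tradition of Bombieri and Pila \cite{BombieriPila}. A volume inequality and Ramsey's theorem make the method work for points at distance $N^{-\alpha}$ from the surface as soon as $\alpha>2$ (Proposition~\ref{prop-few}).

Theorem~\ref{thm-exist} comes from rational curves of high contact, a familiar source of near-solutions (compare Elkies \cite{Elkies}), and from the device of multiplying all indices by a common integer, which we take from \cite{MatsusakaSaito,Saito22}.

\begin{notation}
We write $\N=\{1,2,\ldots\}$, $\e(x)=e^{2\pi\sqrt{-1}x}$ and $(\gamma)_i=\gamma(\gamma-1)\cdots(\gamma-i+1)$. The distance from $x\in\R$ to $\Z$ is $\|x\|$, the Euclidean norm is $|\cdot|$, and $\Delta$ is the forward difference operator. A \textit{dyadic number} is one of $1,2,4,\ldots$. The symbols $O$, $\ll$, $\asymp$ have their usual meanings. Implied constants may depend on fixed parameters such as $s,t,\epsilon,C,r$. They never depend on a lattice, and they are uniform in $\alpha$ when $\alpha$ ranges over $[s,t]$.
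\end{notation}

\section{Preparations}

The Hausdorff dimension of a countable union is the supremum of the dimensions of its members. Apart from this we need only the following consequence of the definition; see \cite{Falconer}.

\begin{lemma}\label{lem-cover}
Let $\sigma>0$, and let $U_1,U_2,\ldots\subseteq\R$ satisfy $\sum_i(\diam U_i)^\sigma<\infty$. Then the set of points lying in $U_i$ for infinitely many $i$ has Hausdorff dimension at most $\sigma$.
\end{lemma}

We next recall two facts from the geometry of numbers. Here $\Lambda^*$ is the dual lattice and $P^\circ$ is the polar body.

\begin{lemma}\label{lem-lattice}
Let $n\leq 4$, let $\Lambda\subseteq\R^n$ be a lattice, and let $P\subseteq\R^n$ be a convex body symmetric about $0$.
\begin{enumerate}
\item[(i)] For all $A\geq 1$, we have $\#(\Lambda\cap AP)\ll A^n\#(\Lambda\cap P)$.
\item[(ii)] If $\det\Lambda=1$, then $\#(\Lambda\cap P)\ll\vol(P)\,\#(\Lambda^*\cap P^\circ)$.
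\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cover $AP$ by $O(A^n)$ translates of $P/2$ and take differences in each. For (ii), John's theorem gives an ellipsoid $E$ with $P\subseteq E\subseteq 2P$. Apply Poisson summation to a Schwartz function $\psi\geq 0$ such that $\psi\geq 1$ on $E$, $\int\psi\ll\vol(E)$, and $\widehat\psi$ is supported in $E^\circ\subseteq P^\circ$.
\end{proof}

We use Ramsey's theorem in the following form. Given $r,b\in\N$, colour the subsets of size at most $r$ of a set with $b$ colours. If the set is large enough in terms of $r$ and $b$, then it has an $r$-element subset within which the colour of a subset depends only on its size.

Finally, we use Weyl's criterion, the Erd\H{o}s--Tur\'an inequality \cite{KN}, which bounds the discrepancy modulo $1$ of $x_1,\ldots,x_H$ by
\begin{equation}\label{eq-ET}
O\Bigl(\frac1J+\frac1H\sum_{j=1}^J\frac1j\Bigl|\sum_{h=1}^H\e(jx_h)\Bigr|\Bigr)\qquad(J\in\N),
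\end{equation}
and van der Corput's estimate \cite[Theorem~5.13]{Titchmarsh}: if $k\geq4$, $V\geq1$, and $f$ is a smooth real function with $|f^{(k)}|\asymp\lambda$ on $[V,2V]$, then
\begin{equation}\label{eq-vdC}
\sum_{V<m\leq 2V}\e(f(m))\ll_k V\lambda^{1/(2^k-2)}+V^{1-2^{2-k}}\lambda^{-1/(2^k-2)}.
\end{equation}

\section{Lemmas}

\subsection{The indices of a progression}
Let $\alpha>2$. We call positive integers $n_0<\cdots<n_\ell$ an $\alpha$-\textit{progression} if $\lfloor n_0^\alpha\rfloor,\ldots,\lfloor n_\ell^\alpha\rfloor$ is an AP. We then denote its difference by $d$, and put
\[
\gamma=1/\alpha,\qquad \tau=n_0^\alpha/d.
\]
If the first $j$ terms are discarded, the remaining progression has $\tau>j$. Since $|n_j^\alpha-d(\tau+j)|<1$, the mean value theorem gives
\begin{equation}\label{eq-index}
|n_j-d^\gamma(\tau+j)^\gamma|\leq\min(\gamma n_0^{1-\alpha},\,n_j^{1-\alpha}),
\end{equation}
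and the left-hand side vanishes for $j=0$.

For $1\leq M\leq\infty$ and $w>0$, define $\Phi^M_0=1$ and
\[
\Phi^M_i(\gamma,w)=(\gamma)_i\,w^i\int_{[0,1]^i}\Bigl(1+\frac{w(y_1+\cdots+y_i)}{M}\Bigr)^{\gamma-i}dy\qquad(i\geq1).
\]
This is a smooth function of $(1/M,\gamma,w)$. For $M<\infty$ it is $M^i$ times the $i$-th difference of $(1+wx/M)^\gamma$ at $x=0$. For $M=\infty$ it is the $i$-th derivative of $(1+wx)^\gamma$ at $x=0$. As $d^\gamma(\tau+j)^\gamma=n_0(1+j/\tau)^\gamma$, we obtain from \eqref{eq-index}, for finite $M$,
\begin{equation}\label{eq-diff}
|M^i\Delta^in_0-n_0\Phi_i^M(\gamma,M/\tau)|\leq(2M)^in_0^{1-\alpha}\qquad(0\leq i\leq\ell).
\end{equation}

\begin{lemma}\label{lem-tau}
Let $\alpha>2$ and $\ell\geq1$. If $(n_0,\ldots,n_\ell)$ is an $\alpha$-progression with $n_0^{\alpha-2}\geq2^{\ell+5}$, then $\tau\leq\ell(2n_0)^{1/\ell}$.
\end{lemma}

\begin{proof}
We may assume that $\tau\geq\ell$. By \eqref{eq-index}, $1\leq n_1-n_0\leq\gamma n_0/\tau+1/2$, so $\gamma/\tau\geq1/(2n_0)$. Put $D_i=n_0|\Phi^1_i(\gamma,1/\tau)|$. When $i<\ell$ is replaced by $i+1$, the integrand is multiplied by at least $\frac12(1+1/\tau)^{-i}\geq1/6$. Since $|\gamma-i|\geq\gamma$, it follows that
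\[
D_{i+1}\geq\frac{\gamma D_i}{6\tau}\geq\frac{D_i}{12n_0}.
\]
By \eqref{eq-diff}, each $D_i$ with $i\leq\ell$ is within $1/(32n_0)$ of an integer. If $D_i\geq1/2$, then $D_{i+1}\geq 1/(24n_0)$, so the integer near $D_{i+1}$ is not $0$, and $D_{i+1}\geq1/2$. Starting from $D_0=n_0$, we arrive at $1/2\leq D_\ell\leq n_0(\ell/\tau)^\ell$.
\end{proof}

\begin{lemma}\label{lem-diam}
Let $2<s<t$, and let $x<y<z$ be positive integers. The set $J(x,y,z)$ of all $\alpha\in[s,t]$ for which $(x,y,z)$ is an $\alpha$-progression has diameter $O(z^{2-s}(z-x)^{-2})$.
\end{lemma}

\begin{proof}
Let $g(\alpha)=\alpha^{-1}\log((x^\alpha+z^\alpha)/2)$. On $J(x,y,z)$ we have $g(\alpha)=\log y+O(z^{-s})$. With $p=z^\alpha/(x^\alpha+z^\alpha)$, we have throughout $[s,t]$
\[
\alpha^2g'(\alpha)=p\log(2p)+(1-p)\log(2-2p)\geq2\Bigl(p-\frac12\Bigr)^2\geq\frac{(z-x)^2}{8z^2}.
\]
The lemma follows from the mean value theorem.
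\end{proof}

\subsection{Convex cones}
For $C\geq1$, let $\cF(C)$ be the class of $f\in C^2(\R^2)$ with $|f(0)|,|\nabla f(0)|\leq C$ whose Hessian has all eigenvalues in $[1/C,C]$ everywhere. We write points of $\R^4$ as $x=(z,q,p)\in\R\times\R\times\R^2$. For a lattice $\Lambda$, put $H(\Lambda)=\#\{x\in\Lambda\colon|x|\leq1\}$.

\begin{lemma}\label{lem-bootstrap}
Let $f\in\cF(C)$, $Q\geq1$ and $\epsilon>0$, and let $\Lambda\subseteq\R^4$ be a lattice of determinant $1$. The number $\mathcal N$ of $(z,q,p)\in\Lambda$ with
\[
Q/C\leq q\leq CQ,\qquad|p|\leq CQ,\qquad|z-qf(p/q)|\leq C/Q
\]
is $O_{C,\epsilon}(H(\Lambda)Q^{2+\epsilon})$.
\end{lemma}

\begin{proof}
Call $\beta>0$ \textit{good} if $\mathcal N\ll_{C,\beta}H(\Lambda)Q^{2+\beta}$ for all $C,f,Q,\Lambda$. By Lemma~\ref{lem-lattice}(i), $2$ is good. It suffices to show that if $\beta$ is good, then so is $\beta/(1+\beta)$. Put $K=Q^{\beta/(2+2\beta)}$.

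For $u\in\R^2$, let $\phi_x(u)=z-qf(u)-(p-qu)\cdot\nabla f(u)$. Taylor's theorem gives
\begin{equation}\label{eq-taylor}
\phi_x(u)=z-qf(p/q)+O(|p-qu|^2/q)\qquad(q>0).
\end{equation}
The convex body
\[
P(u)=\{x\colon|q|\leq Q,\ |p-qu|\leq K,\ |\phi_x(u)|\leq K^2/Q\}
\]
has volume $\asymp K^4$. By \eqref{eq-taylor}, each point counted by $\mathcal N$ lies in a bounded dilate of $P(u)$ whenever $|u-p/q|\leq K/Q$. Hence Lemma~\ref{lem-lattice} yields
\begin{equation}\label{eq-dualize}
\mathcal N\,\frac{K^2}{Q^2}\ll\int_{|u|\leq C^2+1}\#(\Lambda\cap P(u))\,du\ll K^4\int_{|u|\leq C^2+1}\#(\Lambda^*\cap P(u)^\circ)\,du.
\end{equation}
Here we take duals and polars with respect to $\langle x,x^*\rangle=zq^*+qz^*-p\cdot p^*$, which is allowed because this form has an orthogonal matrix. Lemma~\ref{lem-lattice}(ii) also gives $H(\Lambda^*)\ll H(\Lambda)$.

The Legendre transform $f^*$ belongs to $\cF(C')$ for some $C'=C'(C)$. For $v=\nabla f(u)$ it satisfies $f^*(v)=u\cdot v-f(u)$ and $\nabla f^*(v)=u$. Define $\phi^*$ from $f^*$ as $\phi$ was defined from $f$. Then $\phi^*_{x^*}(v)=z^*+q^*f(u)-p^*\cdot u$, and expanding shows that
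\[
\langle x,x^*\rangle=q^*\phi_x(u)+q\,\phi^*_{x^*}(v)-(p-qu)\cdot(p^*-q^*v).
\]
Therefore every $x^*\in P(u)^\circ$ satisfies
\begin{equation}\label{eq-polar}
|q^*|\leq Q/K^2,\qquad|p^*-q^*v|\leq1/K,\qquad|z^*+q^*f(u)-p^*\cdot u|\leq1/Q.
\end{equation}

If $|q^*|\leq1$, then $|x^*|\ll1$. Such points contribute $O(H(\Lambda))$ to the last integral in \eqref{eq-dualize}. By symmetry it remains to treat $R<q^*\leq2R$ for dyadic $R\leq Q/K^2$. In this range, \eqref{eq-polar} and \eqref{eq-taylor} for $f^*$ give $|p^*|\ll R$ and $|z^*-q^*f^*(p^*/q^*)|\ll1/R$. Since $\beta$ is good, only $O(H(\Lambda)R^{2+\beta})$ points $x^*$ occur.

Each of them satisfies the last inequality in \eqref{eq-polar} on a set of $u$ of area $O(1/(QR))$. Indeed, in polar coordinates about its minimum, the function $g(u)=z^*+q^*f(u)-p^*\cdot u$ has radial derivative at least $R\varrho/C$ at radius $\varrho$, so that $\varrho\,d\varrho\leq(C/R)\,dg$ along each ray. The last integral in \eqref{eq-dualize} is thus
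\[
\ll H(\Lambda)\bigl(1+Q^{-1}(Q/K^2)^{1+\beta}\bigr)=2H(\Lambda).
\]
We conclude that $\mathcal N\ll H(\Lambda)Q^2K^2$, as required.
\end{proof}

Let $X$ be a smooth map from an open subset of $\R^2$ to $\R^4$. We call $X$ \textit{elliptic} if $X,\partial_1X,\partial_2X,\partial_\xi^2X$ are linearly independent at every point and for every direction $\xi\in\R^2\setminus\{0\}$. A vector $b$ is \textit{transversal} to $X$ if $X,\partial_1X,\partial_2X,b$ are linearly independent at every point. Both notions are preserved by reparametrization, by multiplying $X$ by a positive function, and by invertible linear maps of $\R^4$. We call $X$ \textit{admissible} if it is elliptic and $e_0=(1,0,0,0)$ is transversal to it.

\begin{lemma}\label{lem-convex}
The map $Y(\gamma,\tau)=((\tau+j)^\gamma)_{j=0}^3$ and the maps $(\Phi^M_i(\gamma,w))_{i=0}^3$ with $1\leq M\leq\infty$ are admissible on $(0,8/9)\times(0,\infty)$.
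\end{lemma}

\begin{proof}
Let $F=(\tau+x)^\gamma$, and substitute $\tau+x=e^\sigma$. After division by $F$, the functions $F,\partial_\gamma F,\partial_\tau F$ become $1,\sigma,\gamma e^{-\sigma}$. These span the kernel of $\mathcal D=\partial_\sigma^2(\partial_\sigma+1)$. We count zeros with multiplicity. By Rolle's theorem, a non-trivial linear combination of $F,\partial_\gamma F,\partial_\tau F$ has at most two zeros. Likewise, if $\mathcal D(G/F)$ never vanishes, then a non-trivial combination of $F,\partial_\gamma F,\partial_\tau F,G$ has at most three zeros.

This applies to $G=1$, for which $\mathcal D(G/F)=\gamma^2(1-\gamma)e^{-\gamma\sigma}$. It also applies to $G=(\xi_1\partial_\gamma+\xi_2\partial_\tau)^2F$ with $\xi\neq0$, because then
\[
\mathcal D(G/F)=2\xi_1^2+2\gamma\xi_1\xi_2e^{-\sigma}+4\gamma(1-\gamma)\xi_2^2e^{-2\sigma}>0\qquad(0<\gamma<8/9).
\]
Considering the points $x=0,1,2,3$, we see that $Y$ is elliptic and that $(1,1,1,1)$ is transversal to it. Considering $x=1,2,3$, we see that $e_0$ is transversal too.

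For $M<\infty$, the map $(\Phi_i^M)_i$ is obtained from $\tau^{-\gamma}Y$ by putting $\tau=M/w$ and applying the linear map $(M^i\Delta^i)_i$, which sends $(1,1,1,1)$ to $e_0$. For $M=\infty$, put $\tau=1/w$ and argue with a fourfold zero at $x=0$.
\end{proof}

\subsection{Independence of many points}
Fix $2<s<t$, and put $D_0=[1/t,1/s]\times[1/2,1]$. Let $r\in\N$. For a signed measure $\mu$ supported on at most $r$ points of $D_0$, define
\[
\|\mu\|_r=\sup\Bigl\{\int g\,d\mu\colon\|g\|_{C^{2r}(D_0)}\leq1\Bigr\}.
\]
We say that $\Phi\colon D_0\to\R^{n+1}$ is $(r,C)$-\textit{regular} if $\|\Phi\|_{C^{2r}(D_0)}\leq C$ and $|\int\Phi\,d\mu|\geq\|\mu\|_r/C$ for all such $\mu$.

\begin{lemma}\label{lem-regular}
For every $r\in\N$, there exist $n,M_0\in\N$ and $C\geq1$ such that $(\Phi^M_0,\ldots,\Phi^M_n)$ is $(r,C)$-regular for all $M\geq M_0$.
\end{lemma}

\begin{proof}
Since $\Phi_i^M\to\Phi_i^\infty$ in $C^{2r}(D_0)$, it is enough to treat $M=\infty$. If no $n$ works, there are measures $\mu_n$, each with at most $r$ atoms, such that $\|\mu_n\|_r=1$ and $|\int\Phi_i^\infty\,d\mu_n|\leq1/n$ for all $i\leq n$. Along a subsequence the atoms converge and $\mu_n$ tends to a distribution $T$ with finite support in $D_0$.

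We claim that $T\neq0$. By Newton's interpolation formula in each variable, a function $g$ with $\|g\|_{C^{2r}(D_0)}\leq1$ agrees on any $r\times r$ grid in $D_0$ with a polynomial that has degree less than $r$ in each variable and coefficients $O_r(1)$. Hence $\max_{i,j<r}|\int\gamma^iw^j\,d\mu_n|\gg1$, and the claim follows.

Thus $T$ is a non-trivial finite combination of derivatives of point masses, and it annihilates every $\Phi_i^\infty$. The analytic function $G(x)=T[(1+wx)^\gamma]$ then has all derivatives zero at $x=0$, so $G\equiv0$. Write $(1+wx)^\gamma=b^{-\gamma}(x+b)^\gamma$ with $b=1/w$, and absorb $b^{-\gamma}$ into $T$. The function $\partial_\gamma^j\partial_b^i(x+b)^\gamma$ is $(x+b)^{\gamma-i}$ times a polynomial in $\log(x+b)$ of degree exactly $j$. Since $0<\gamma<1$, the exponent $\gamma-i$ determines $\gamma$ and $i$. So $G$ is a non-trivial finite combination of distinct functions
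\[
(x+b)^\kappa\log^j(x+b),\qquad b>0,\quad\kappa\notin\Z.
\]
Take the least $b$ that occurs, and let $x\downarrow-b$. The sum of the terms with this $b$ is asymptotic to a non-zero multiple of one of them, so it does not extend analytically across $-b$. All the other terms do. This contradicts $G\equiv0$.
\end{proof}

\subsection{Distribution modulo one}
The last two lemmas are needed only for Theorem~\ref{thm-exist}.

\begin{lemma}\label{lem-floor}
Fix $\ell\geq2$ and $0<\eta<1$. Consider a sequence of exponents $\alpha$ converging to a point of $(2,3)$, together with integers $n_0<\cdots<n_\ell$ such that $n_0\to\infty$, $n_1/n_0\to1$, and
\[
n_{j+2}^\alpha-2n_{j+1}^\alpha+n_j^\alpha=O(n_0^{-\eta})\qquad(0\leq j\leq\ell-2).
\]
For all but finitely many members of the sequence, there is $m\in\N$ such that $(mn_0,\ldots,mn_\ell)$ is an $\alpha'$-progression for every $\alpha'$ in some neighbourhood of $\alpha$.
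\end{lemma}

\begin{proof}
Put $a=n_0^\alpha$, $b=n_1^\alpha-n_0^\alpha$ and $V=n_0^{\eta/4}$. Then $n_0\leq b=o(a)$. For fixed $(i,j)\in\Z^2\setminus\{0\}$, the number $A=ia+jb$ therefore eventually satisfies $V\leq|A|\ll V^{12/\eta}$. Choose an integer $k$ with $V^{-3/2}\leq|A|V^{\alpha-k}\leq V^{-1/2}$. Then $4\leq k\ll1$, and \eqref{eq-vdC} gives $\sum_{V<m\leq2V}\e(Am^\alpha)=o(V)$.

By Weyl's criterion, there is eventually an $m\in(V,2V]$ with $\|m^\alpha a-1/2\|<1/10$ and $\|m^\alpha b\|<1/(10\ell)$. Since $(mn_j)^\alpha=m^\alpha a+jm^\alpha b+o(1)$, there are integers $a',b'$ with
\[
1/4<(mn_j)^\alpha-(a'+jb')<3/4\qquad(0\leq j\leq\ell).
\]
These inequalities persist near $\alpha$.
\end{proof}

\begin{lemma}\label{lem-quadratic}
Let $0<\epsilon<1$.
\begin{enumerate}
\item[(i)] If $a$ is irrational and $c\in\R$, then $\|ah^2+c\|<h^{-1/2+\epsilon}$ for infinitely many $h\in\N$.
\item[(ii)] If $c$ is a smooth real function on an open interval $I$, then for almost every $a\in I$ we have $\|ah^2+c(a)\|<h^{-1+\epsilon}$ for infinitely many $h\in\N$.
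\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is classical. Let $H$ be the denominator of a convergent of $a$, and let $S_j=\sum_{H<h\leq2H}\e(jah^2)$. Weyl differencing and the divisor bound give, for $J\leq H$,
\[
\sum_{j\leq J}|S_j|^2\ll JH+H^{\epsilon/2}\sum_{l\leq2JH}\min(H,\|la\|^{-1})\ll JH^{1+\epsilon}.
\]
By \eqref{eq-ET} and the Cauchy--Schwarz inequality, $(ah^2)_{H<h\leq2H}$ has discrepancy $O(H^{(\epsilon-1)/2}\log H)$. This proves (i).

For (ii), let $H$ be large, let $\mathcal H$ be the set of primes in $(H,2H]$, and put $J=H^{1-\epsilon}$, $J_1=H^{1-2\epsilon/3}$, $J_2=H^{1-\epsilon/3}$. Take smooth functions $\omega,\psi\geq0$, compactly supported in $I$ and in $(-1/2,1/2)$ respectively, with $\int\psi=1$. Define
\[
G(a)=\sum_{h\in\mathcal H}\sum_{j\in\Z}\widehat\psi(j/J)\,\e\bigl(j(ah^2+c(a))\bigr).
\]
By Poisson summation, $G(a)=0$ unless $\|ah^2+c(a)\|<1/(2J)\leq h^{-1+\epsilon}$ for some $h\in\mathcal H$. The terms with $j=0$ add up to $\#\mathcal H$, and those with $|j|>J_1$ contribute $O(H^{-10})$. Repeated integration by parts shows that, for $|j|,|j'|\leq J_1$,
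\[
\int\omega(a)\,\e\bigl((jh^2-j'h'^2)a+(j-j')c(a)\bigr)\,da\ll H^{-10}
\]
unless $|jh^2-j'h'^2|\leq J_2$.

We count the solutions of this last inequality with $jj'\neq0$. If $h=h'$, then $j=j'$, which gives $O(HJ_1)$ solutions. If $h\neq h'$, then $j'/j\asymp1$ and $|h/h'-\sqrt{j'/j}|\ll J_2/(|j|H^2)$. The fractions $h/h'$ are distinct and $(2H)^{-2}$-separated, so there are $O(J_2/|j|)$ of them for each $(j,j')$. This gives $O(J_1J_2)$ solutions. Hence $\int\omega\,|G-\#\mathcal H|^2\ll H^{2-2\epsilon/3}$. As $\#\mathcal H\gg H/\log H$, we get $\int_{\{G=0\}}\omega\ll H^{-\epsilon/2}$. The Borel--Cantelli lemma along dyadic $H$ finishes the proof.
\end{proof}

\section{Key Propositions}

\subsection{Progressions of length four}
We first put Lemma~\ref{lem-bootstrap} into a form suited to lattices that are very fine in one direction.

\begin{proposition}\label{prop-cone}
Let $D$ be a compact subset of an open set $U\subseteq\R^2$. Let $\mathcal X$ be a family of admissible maps on $U$ that is compact in $C^\infty(U)$, and let $C\geq1$ and $\epsilon>0$. Let $L\subseteq\R^3$ be a lattice, let $B>0$, and put $Q=(B/\det L)^{1/4}$. Suppose that $Q/C\leq B\leq CQ^2$. Then for every $X\in\mathcal X$, the number of points of $B^{-1}\Z\times L$ within distance $CQ^{-2}$ of $\{\lambda X(\theta)\colon1/C\leq\lambda\leq C,\ \theta\in D\}$ is
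\[
\ll_{\mathcal X,D,C,\epsilon}Q^\epsilon\sum_RR^{-2}\,\#\{y\in L\colon|y|\leq R\},
\]
where $R$ runs over the numbers $2^j/Q\leq CB/Q^2$ with $j=0,1,2,\ldots$.
\end{proposition}

\begin{proof}
If $Q$ is bounded, then $Q\asymp B\asymp1$, and the term $R=1/Q$ suffices by Lemma~\ref{lem-lattice}(i). So let $Q$ be large.

By compactness, we can cover $D$ by $O(1)$ small discs with the following property. On each disc, after an orthogonal change of the last three coordinates and possibly a change of sign of the first,
\[
X=q\cdot(f(u),1,u),\qquad q\asymp1,\quad|u|\ll1,\quad f\in\cF(C'),\quad C'\ll1.
\]
Indeed, transversality of $e_0$ makes $\theta\mapsto u$ a local diffeomorphism, and ellipticity makes the Hessian of $f$ definite. To extend $f$ to $\R^2$, multiply the difference between $f$ and its quadratic Taylor polynomial by a cutoff at a small fixed scale. This changes the Hessian very little, because the third derivatives are bounded. The coordinate changes do not affect the asserted bound.

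The lattice $\Lambda=Q(B^{-1}\Z\times L)$ has determinant $1$, and we must count its points with
\[
q\asymp Q,\qquad|p|\ll Q,\qquad|z-qf(p/q)|\ll1/Q.
\]
Choose $\rho\in[1/Q,1]$ with $\rho\asymp Q/B$. Each such point has $|p/q-u_0|\leq\rho$ for some $u_0\in\rho\Z^2$ with $|u_0|\ll1$. For this $u_0$, put
\[
Tx=(\rho^{-1}\phi_x(u_0),\ \rho q,\ p-qu_0),\qquad
\tilde f(u)=\frac{f(u_0+\rho u)-f(u_0)-\rho u\cdot\nabla f(u_0)}{\rho^2},
\]
with $\phi_x$ as in the proof of Lemma~\ref{lem-bootstrap}. Then $\det T=1$ and $\tilde f\in\cF(C')$. The point $(z',q',p')=Tx$ satisfies
\[
z'-q'\tilde f(p'/q')=\rho^{-1}(z-qf(p/q)).
\]
Applying Lemma~\ref{lem-bootstrap} with $\rho Q$ in place of $Q$, we see that $u_0$ accounts for $O((\rho Q)^{2+\epsilon}H(T\Lambda))$ points.

If $|Tx|\leq1$, then $|q|\leq1/\rho$ and $|p-qu_0|\leq1$. Moreover, given $y=(q,p)$, the coordinate $z\in(Q/B)\Z$ is confined to an interval of length $2\rho$, so it takes $O(1)$ values. A given $y\in QL$ occurs only if $|y|\ll1/\rho$, and then for $O(\rho^{-2}\min(1,|y|^{-2}))$ values of $u_0$. The total is therefore
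\[
\ll Q^{2+\epsilon}\sum_{y\in QL,\ |y|\ll B/Q}\min(1,|y|^{-2}).
\]
A dyadic decomposition and Lemma~\ref{lem-lattice}(i) complete the proof.
\end{proof}

\begin{proposition}\label{prop-count}
Let $2<s<t$ and $\epsilon>0$, and let $N$ be large. Consider the quadruples $(n_0,n_1,n_2,n_3)$ with $N\leq n_3<2N$ that are $\alpha$-progressions for at least one $\alpha\in[s,t]$.
\begin{enumerate}
\item[(i)] For each dyadic $M$, the number of quadruples that occur with $M\leq\tau<2M$ is $O(N^{2+\epsilon}M^{-5/2})$.
\item[(ii)] The quadruples that occur with $\tau<1$ give rise to $O(N^{2+\epsilon})$ triples $(n_1,n_2,n_3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We absorb powers of $\log N$ into $N^\epsilon$.

(i) Here $n_0\asymp N$, and by Lemma~\ref{lem-tau} we may assume that $M\ll N^{1/3}$. The point $N^{-1}(M^i\Delta^in_0)_{i=0}^3$ determines the quadruple. It lies in $B^{-1}\Z\times L$, where
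\[
B=N,\qquad L=N^{-1}(M\Z\times M^2\Z\times M^3\Z),\qquad Q=NM^{-3/2}.
\]
We have $Q\leq B\ll Q^2$. By \eqref{eq-diff}, this point is within $O(M^3N^{-2})=O(Q^{-2})$ of $(n_0/N)(\Phi_i^M(\gamma,M/\tau))_{i=0}^3$, and $(\gamma,M/\tau)\in D_0$. By Lemma~\ref{lem-convex}, we may apply Proposition~\ref{prop-cone} to the compact family of maps $(\Phi_i^M)_{i=0}^3$ with $1\leq M\leq\infty$. Writing $W=NR$, we have $M^{3/2}\leq W\ll M^3$, and so
\[
\#\{y\in L\colon|y|\leq R\}\ll\frac WM\Bigl(1+\frac W{M^2}\Bigr)\ll W^2M^{-5/2}=R^2N^2M^{-5/2}.
\]
This proves (i).

(ii) Now $d^\gamma\asymp n_1\asymp N$. If $\tau<1/N$, then \eqref{eq-index} gives $n_j=d^\gamma j^\gamma+O(1)$ for $j=1,2,3$. Hence $n_3=n_1(n_2/n_1)^{\log3/\log2}+O(1)$, which leaves $O(N^2)$ triples.

If $1/N\leq\tau<1$, write
\[
\tau=h^2w,\qquad\gamma=\gamma_0+hv,\qquad(v,w)\in D=[0,1/4]\times[1,4].
\]
Here $1/h$ is dyadic with $2\leq1/h\ll N^{1/2}$, and $\gamma_0$ belongs to the grid $\Gamma_h=(1/t+(h/4)\Z)\cap[1/t,1/s]$. Note that $h^\gamma\asymp h^{\gamma_0}$.

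For $x\in\R^4$, define $y_1,y_2,y_3$ by
\begin{equation}\label{eq-coordinates}
x_j=j^{\gamma_0}(y_1+y_2\log j+y_3\log^2j)\qquad(j=1,2,3),
\end{equation}
and put $Tx=(h^{-2\gamma_0}x_0,\ y_1,\ h^{-1}y_2,\ h^{-2}y_3)$. By Lemma~\ref{lem-convex}, the map
\[
X_{h,\gamma_0}(v,w)=TY(\gamma_0+hv,h^2w)
\]
is admissible on $U=(-1/t,1/2)\times(0,\infty)$. Its first coordinate is $h^{2hv}w^{\gamma_0+hv}$. For $j=1,2,3$ we have
\[
(j+h^2w)^{\gamma_0+hv}=j^{\gamma_0}\Bigl(1+hv\log j+h^2\Bigl(\frac{v^2}2\log^2j+\frac{\gamma_0w}j\Bigr)+O(h^3)\Bigr).
\]
So as $h\to0$ the map converges in $C^\infty(U)$, uniformly in $\gamma_0$, to
\[
X_{0,\gamma_0}(v,w)=(w^{\gamma_0},\ 1,\ v,\ v^2/2+\kappa w).
\]
Here $\kappa$ is the leading coefficient of the quadratic polynomial that interpolates $\gamma_0e^{-\sigma}$ at $\sigma=0,\log2,\log3$. It is positive by convexity.

The limit map is admissible as well. To see this, take the linear form that vanishes on the map and its first derivatives and has last coefficient $1$. Its value on $e_0$ is $-\kappa w^{1-\gamma_0}/\gamma_0\neq0$, and its value on $\partial_\xi^2X_{0,\gamma_0}$ is $\xi_1^2+\kappa(1-\gamma_0)\xi_2^2/w>0$. Thus the maps $X_{h,\gamma_0}$ with $0\leq h\leq1/2$ and $\gamma_0\in[1/t,1/s]$ form a compact family of admissible maps.

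We have $N^{-1}T\Z^4=B^{-1}\Z\times L$ with
\[
B=Nh^{2\gamma_0},\qquad\det L\asymp(Nh)^{-3},\qquad Q\asymp Nh^{3/4+\gamma_0/2}.
\]
Since $\gamma_0<1/2$ and $h\gg N^{-1/2}$, the condition $Q\ll B\ll Q^2$ holds. By \eqref{eq-index}, which has no error for $j=0$, the point $N^{-1}T(n_0,\ldots,n_3)$ is within $O(N^{-\alpha}h^{-2})$ of $(d^\gamma/N)X_{h,\gamma_0}(v,w)$. This distance is $O(Q^{-2})$, because
\[
N^{-\alpha}h^{-2}Q^2\asymp N^{2-\alpha}h^{\gamma-1/2}\ll N^{2-\alpha+(\alpha-2)/(4\alpha)}\leq1.
\]
We apply Proposition~\ref{prop-cone}, rounding $NR$ up to a dyadic number $W$. It shows that the pair $(h,\gamma_0)$ accounts for
\begin{equation}\label{eq-piece}
\ll N^{2+\epsilon}\sum_{\substack{h^{-1/2}\ll W\ll h^{-2}\\ W\text{ dyadic}}}W^{-2}\nu(W,\gamma_0)
\end{equation}
quadruples. Here $\nu(W,\gamma_0)$ is the number of $(x_1,x_2,x_3)\in\Z^3$ with $|y_1|\leq W$, $|y_2|\leq hW$ and $|y_3|\leq h^2W$ in \eqref{eq-coordinates}.

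For such a triple, $|x_1|\leq W$ and $|x_2-2^{\gamma_0}x_1|\ll hW$. Given $\gamma_0,x_1,x_2$, there are $O(1)$ choices of $x_3$, as $h^2W\ll1$. If $x_1=0$, there are $O(h^{-1}+W)$ pairs $(\gamma_0,x_2)$ with $\gamma_0\in\Gamma_h$. If $x_1\neq0$, then $x_2$ takes $O(|x_1|+hW)$ values, and each of them allows $O(\min(h^{-1},W/|x_1|))$ values of $\gamma_0$. This gives $O(W)$ pairs for each $x_1\neq0$. Hence
\[
\sum_{\gamma_0\in\Gamma_h}\nu(W,\gamma_0)\ll h^{-1}+W^2\ll W^2.
\]
Summing \eqref{eq-piece} over $\gamma_0$ and $h$ proves (ii).
\end{proof}

\subsection{Long progressions}

\begin{proposition}\label{prop-few}
Let $\epsilon,c\in(0,1)$, $m=\lceil3/\epsilon\rceil$ and $r=m^2$. Let $\Phi\colon D_0\to\R^{n+1}$ be $(r,C)$-regular, and let $N\geq2$. Let $Z$ be the set of $\theta\in D_0$ such that
\[
|\Phi(\theta)-p_\theta/q_\theta|\leq N^{-2-3c}
\]
for some $p_\theta\in\Z^{n+1}$ and some $0<q_\theta\leq2N$. Then $Z$ can be covered by $O_{\epsilon,c,n,C}(N^{2\epsilon})$ discs of radius $N^{-c}$.
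\end{proposition}

\begin{proof}
We may assume that $N$ is large. For $S\subseteq D_0$ with $\#S\leq r$, let $V(S)$ be the $\#S$-dimensional volume of the parallelepiped spanned by the vectors $\Phi(\theta)$, $\theta\in S$, with $V(\emptyset)=1$. It is positive by regularity. We identify $\mu\in\R^S$ with a measure, and put $A\mu=\sum_{\theta\in S}\mu_\theta\Phi(\theta)$. For $\theta\in S$, define
\[
\delta_\theta(S)=\frac{V(S)}{V(S\setminus\{\theta\})}=\min\{|A\mu|\colon\mu\in\R^S,\ \mu_\theta=1\}.
\]
Regularity gives $|A\mu|\asymp\|\mu\|_r$. In particular $\delta_\theta(\{\theta\})\asymp1$, and by the Leibniz rule
\begin{equation}\label{eq-module}
|A(g\mu)|\ll\|g\|_{C^{2r}(D_0)}\,|A\mu|.
\end{equation}

\textbf{Step 1.} We show that
\begin{gather}
\delta_\theta(S)\gg|\theta-\theta'|\,\delta_\theta(S\setminus\{\theta'\})\qquad(\theta,\theta'\in S,\ \theta\neq\theta'),\label{eq-step}\\
V(S)^2\ll\prod_{\theta\in S}\delta_\theta(S).\label{eq-volume}
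\end{gather}
For \eqref{eq-step}, apply \eqref{eq-module} to a minimizing $\mu$ and an affine function $g$ with $g(\theta)=1$, $g(\theta')=0$ and norm $O(|\theta-\theta'|^{-1})$.

For \eqref{eq-volume}, consider the ellipsoid $E=\{\mu\in\R^S\colon|A\mu|\leq1\}$, of volume $\asymp V(S)^{-1}$. Its polar $E^\circ$ has volume $\asymp V(S)$, and consists of the restrictions to $S$ of the functions $b\cdot\Phi$ with $|b|\leq1$. By \eqref{eq-module}, coordinatewise multiplication by any $\mu\in E$ maps $E^\circ$ into a bounded dilate of $E$. Comparing volumes gives
\[
V(S)^2\prod_{\theta\in S}|\mu_\theta|\ll1\qquad(\mu\in E).
\]
The maximum of $|\mu_\theta|$ on $E$ is $1/\delta_\theta(S)$, so the slab $|\mu_\theta|\leq\eta/\delta_\theta(S)$ occupies a proportion $O(\eta)$ of $E$. For a small $\eta=\eta(r)$, some $\mu\in E$ avoids all these slabs. This gives \eqref{eq-volume}.

\textbf{Step 2.} Since $D_0$ is a union of $O(N^{2\epsilon})$ sets of diameter at most $N^{-\epsilon}$, it suffices to show that an $N^{-c}$-separated set $Z'\subseteq Z$ of diameter at most $N^{-\epsilon}$ has $O(1)$ elements.

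By \eqref{eq-step}, every $S\subseteq Z'$ with $\#S\leq r$ satisfies $N^{-cr^2}\ll V(S)\ll1$. Colour $S$ by the integer $\lfloor2\log V(S)/(c\log N)\rfloor$. The number of colours is bounded. If $\#Z'$ exceeds a suitable constant, Ramsey's theorem gives $S_0\subseteq Z'$ with $\#S_0=r$ in which subsets of equal size have equal colour. Then
\begin{equation}\label{eq-uniform}
\frac{\delta_\theta(S)}{\delta_{\theta'}(S)}=\frac{V(S\setminus\{\theta'\})}{V(S\setminus\{\theta\})}\leq N^{c/2}\qquad(\theta,\theta'\in S\subseteq S_0).
\end{equation}

As $r>m(m+1)/2$, some $\mu\in\R^{S_0}$ with $\max_\theta|\mu_\theta|=1$ annihilates all polynomials of degree less than $m$. Taylor's theorem gives $|A\mu|\ll N^{-m\epsilon}\leq N^{-3}$, so $\min_\theta\delta_\theta(S_0)\leq N^{-2-c}$. Let $S$ be a minimal non-empty subset of $S_0$ with $\min_\theta\delta_\theta(S)\leq N^{-2-c}$. Then $\#S\geq2$. By minimality, \eqref{eq-step} and \eqref{eq-uniform},
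\begin{equation}\label{eq-window}
N^{-2-2c}\ll\delta_\theta(S)\leq N^{-2-c/2}\qquad\text{for all }\theta\in S.
\end{equation}

\textbf{Step 3.} Put $A'\mu=\sum_{\theta\in S}\mu_\theta p_\theta/q_\theta$. The lower bound in \eqref{eq-window} gives $|A\mu|\gg N^{-2-2c}\max_\theta|\mu_\theta|$. Hence $|A'\mu-A\mu|\leq|A\mu|/2$ for all $\mu\in\R^S$. It follows that the integer vectors $p_\theta$ are linearly independent, and that
\[
V(S)\asymp\Bigl|\bigwedge_{\theta\in S}\frac{p_\theta}{q_\theta}\Bigr|\geq(2N)^{-\#S}.
\]
On the other hand, \eqref{eq-volume} and the upper bound in \eqref{eq-window} give $V(S)\ll N^{-(1+c/4)\#S}$. This is a contradiction for large $N$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-four}, \ref{thm-long} and \ref{thm-exist}}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-four}]
Fix $t>s$ and $2/s<\sigma\leq1$. Every $\alpha\in\cP_4\cap[s,t]$ lies in $J(n_1,n_2,n_3)$ for infinitely many of the triples arising in Proposition~\ref{prop-count}, with $N$ dyadic. Since $n_3^\alpha-n_1^\alpha\geq d$, we have $n_3-n_1\gg N/M$ in case (i) and $n_3-n_1\gg N$ in case (ii). By Lemma~\ref{lem-diam}, the sum of $(\diam J(n_1,n_2,n_3))^\sigma$ over all these triples is
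\[
\ll\sum_{N\text{ dyadic}}N^{2+\epsilon-s\sigma}\Bigl(1+\sum_{M\text{ dyadic}}M^{2\sigma-5/2}\Bigr),
\]
which is finite for small $\epsilon$. Lemma~\ref{lem-cover} gives $\Haus(\cP_4\cap[s,t])\leq\sigma$. Now let $\sigma\downarrow2/s$ and $t\to\infty$. Since $2/s<1$, the set $\cP_4\cap[s,\infty)$ is null for each $s>2$, and hence so is $\cP_4\cap(2,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-long}]
Fix $s>2$ and $0<\eta<1$, and take $t>\max(s,2/\eta)$. By Theorem~\ref{thm-four}, and since the sets $\cP_k$ decrease with $k$, the first assertion will follow if we find $k$ with $\Haus(\cP_k\cap[s,t])\leq\eta$.

Choose $c\in(0,1)$ with $2+5c\leq s$, and put $\epsilon=c\eta/2$. Take $r$ from Proposition~\ref{prop-few}, and then $n,M_0,C$ from Lemma~\ref{lem-regular}. Fix an integer $\ell\geq n/c$, and put $k=2M_0+\ell+1$.

Let $\alpha\in\cP_k\cap[s,t]$. By discarding the first $2M_0$ terms, we obtain infinitely many $\alpha$-progressions $(n_0,\ldots,n_\ell)$ with $\tau>2M_0$. Their first indices are unbounded, since $d\leq n_0^\alpha$. For one with $n_0$ large, choose dyadic $N$ and $M$ with $N\leq n_0<2N$ and $M\leq\tau<2M$. Then $M_0\leq M\ll N^{1/\ell}$ by Lemma~\ref{lem-tau}, and \eqref{eq-diff} gives
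\[
\Bigl|\Phi_i^M(\gamma,M/\tau)-\frac{M^i\Delta^in_0}{n_0}\Bigr|\ll M^nN^{-s}\ll N^{-2-4c}\qquad(0\leq i\leq n).
\]
Thus $(\gamma,M/\tau)$ belongs to the set $Z$ of Proposition~\ref{prop-few} for the map $(\Phi_i^M)_{i=0}^n$. There are $O(\log N)$ choices of $M$. Therefore, for infinitely many dyadic $N$, the number $\alpha=1/\gamma$ lies in one of $O(N^{2\epsilon}\log N)$ intervals of length $O(N^{-c})$, and these intervals do not depend on $\alpha$. Lemma~\ref{lem-cover} yields $\Haus(\cP_k\cap[s,t])\leq2\epsilon/c=\eta$.

An exponent admitting arbitrarily long APs lies in every $\cP_k$. The second assertion follows by taking a countable union over $s\downarrow2$.

Finally, fix $\alpha>2$ and an AP with $2K$ terms in $\PS(\alpha)\cap[1,X]$, where $K$ is large. Its second half comes from an $\alpha$-progression with $\tau>K$ and $K<n_0\leq X$. Put $\ell=\lfloor(\alpha-2)\log_2n_0\rfloor-5$, so that $\ell\asymp_\alpha\log n_0$. Either $K\leq\ell$, or Lemma~\ref{lem-tau} applies to the first $\ell+1$ terms and gives $K<\ell(2n_0)^{1/\ell}\ll_\alpha\log n_0$. In both cases $K\ll_\alpha\log X$.
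\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exist}]
(i) Let $2<\alpha<3$. For small $v$, we have
\[
\Bigl(\frac{(1-v)^\alpha+(1+v)^\alpha}2\Bigr)^{1/\alpha}=1+av^2+a^2cv^4+O(v^6),
\]
where
\[
a=\frac{\alpha-1}2,\qquad c=\frac{(\alpha+1)(3-2\alpha)}{6(\alpha-1)}.
\]
Fix $b\in\N$. Suppose that $h\in\N$ is large and that $n=ah^2/b+bc+\delta$ is an integer with $|\delta|\leq1$. Then $n\asymp h^2$, and
\[
\Bigl(\frac{(n-h)^\alpha+(n+h)^\alpha}2\Bigr)^{1/\alpha}
=n+\frac{ah^2}n+\frac{a^2ch^4}{n^3}+O(n^{-2})=n+b-\frac{b\delta}n+O(n^{-2}).
\]
Consequently,
\[
(n-h)^\alpha-2(n+b)^\alpha+(n+h)^\alpha=O(|\delta|n^{\alpha-2}+n^{\alpha-3}).
\]
By Lemma~\ref{lem-floor}, we have $\alpha\in\cP_3$ provided that, for some $\eta>0$, we can arrange $|\delta|\ll n^{2-\alpha-\eta}$ for infinitely many $h$.

If $\alpha$ is rational, let $b$ be a common denominator of $a$ and $c$, and let $h$ be a multiple of $b$. Then we can take $\delta=0$. If $\alpha$ is irrational, take $b=1$. Lemma~\ref{lem-quadratic}(i) gives $|\delta|\ll n^{-1/4+\epsilon}$ infinitely often, which suffices for $\alpha<9/4$. For almost every $\alpha$, Lemma~\ref{lem-quadratic}(ii) gives $|\delta|\ll n^{-1/2+\epsilon}$ infinitely often for every $\epsilon>0$, which suffices for $\alpha<5/2$.

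(ii) Fix a rational $\alpha_0\in(2,7/3)$, and put $\gamma_0=1/\alpha_0$. Reducing the binomial series modulo $(x^2-1)(x^2-9)$, we can write, for small $y$,
\[
(1+xy)^\gamma=\sum_{i=0}^3c_i(\gamma,y^2)\,x^iy^i\qquad(x=\pm1,\pm3).
\]
Here $c_i$ is analytic at $(\gamma_0,0)$ with rational Taylor coefficients, and $c_i(\gamma,0)=\binom\gamma i$. For a variable $z$, put
\[
\lambda=1+\lambda_1z+\lambda_2z^2+\lambda_3z^3,\qquad\rho=1+\rho_1z+\rho_2z^2,\qquad\gamma=\gamma_0+\gamma_2z^2,
\]
and $F_i(z)=\lambda\rho^ic_i(\gamma,z\rho^2)$. With $z=u^{-2}$, we have
\begin{equation}\label{eq-cubic}
u^3\lambda\Bigl(1+\frac{\rho x}u\Bigr)^\gamma=\sum_{i=0}^3u^{3-i}F_i(u^{-2})\,x^i\qquad(x=\pm1,\pm3).
\end{equation}
We choose the six coefficients to be rational numbers, in three steps.
\begin{itemize}
\item The coefficient of $z$ in $F_i/\binom{\gamma_0}i$ is $\lambda_1+i\rho_1$ plus a rational constant. Choose $\lambda_1,\rho_1$ so that it vanishes for $i=2,3$.
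\item The coefficient of $z^2$ is now $\lambda_2+i\rho_2+\gamma_2\sum_{0\leq j<i}(\gamma_0-j)^{-1}$ plus a rational constant. Choose $\lambda_2,\rho_2,\gamma_2$ so that it vanishes for $i=0,1,2$. This system has determinant $(\gamma_0-1)^{-1}-\gamma_0^{-1}\neq0$.
\item Choose $\lambda_3$ so that the coefficient of $z^3$ in $F_0$ vanishes.
\end{itemize}
Then \eqref{eq-cubic} is a polynomial in $u$ with rational coefficients, plus $O(u^{-4})$. As $u\to\infty$ through the multiples of a suitable integer, we obtain integers
\[
n_j=u^3\lambda\bigl(1+(2j-3)\rho/u\bigr)^\gamma+O(u^{-4})\qquad(0\leq j\leq3).
\]
With $\alpha=1/\gamma\to\alpha_0$, the second differences of $n_j^\alpha$ are $O(u^{3\alpha-7})$. Since $\alpha_0<7/3$, Lemma~\ref{lem-floor} applies.

For $N\in\N$, let $U_N$ be the interior of the set of $\alpha\in(2,7/3)$ that admit an $\alpha$-progression of four terms with $n_0\geq N$. We have shown that the closure of $U_N$ contains every rational $\alpha_0\in(2,7/3)$. By Baire's theorem, $\bigcap_NU_N$ is a dense $G_\delta$ subset of $(2,7/3)$, and it is contained in $\cP_4$.
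\end{proof}

\begin{remark}
Lemmas~\ref{lem-tau} and \ref{lem-diam} also lower the bound $10$ of \cite{SaitoFinite} to $3$. Let $3<s<t$, and consider $\alpha$-progressions $(x,y,z)$ with $\alpha\in[s,t]$, $z\asymp N$ and $z-x\asymp H$. Then $H\asymp N/(1+\tau)$, and Lemma~\ref{lem-tau} gives $H\gg N^{1/2}$. Also $|x-2y+z|\ll H^2/N$, by \eqref{eq-diff} if $\tau\geq1$ and trivially otherwise. So there are $O(H^3)$ such triples. The sum of $H^3(N^{2-s}H^{-2})^\sigma$ over dyadic $H\ll N$ and dyadic $N$ converges for $3/s<\sigma\leq1$. Hence $\Haus(\cP_3\cap[s,\infty))\leq3/s$.
\end{remark}

\begin{remark}
For almost every exponent, the only case now undecided is $k=3$ with $5/2<\alpha<3$. The rational exponents in Theorem~\ref{thm-exist}(i) suggest that the threshold for $k=3$ is $3$, which is the value conjectured in \cite{SaitoFinite} for the equation $x+y=z$.
\end{remark}

\end{document}
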